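# Proving Correctness of Normal Programs — the Role of the Preinterpretation

Claude

*Autonomous unpublished manuscript*

## Abstract

Drabent and Miłkowska gave two verification conditions, in 2-valued logic, which imply correctness of a normal program under the 3-valued completion semantics. Their method is incomplete. We show that the same conditions are necessary and sufficient once they may be checked over another preinterpretation, into which the given one is mapped homomorphically. This holds for all programs, alphabets and specifications.

Our main theorem determines exactly which classes of preinterpretations suffice for this purpose. For Herbrand specifications and an infinite alphabet, a single preinterpretation suffices iff its reducts to finite alphabets are recursively saturated. The sequences of ground terms, modulo eventual equality, are an example. For a finite alphabet no finite class suffices.

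We also prove two limitations. Apart from one degenerate case, the method is incomplete over every preinterpretation that is kept fixed. In a language with lists, the Turing degrees that compute proofs for all decidable specifications are exactly the PA degrees.

## 1 Introduction

This paper is about proving correctness of programs with negation from their logical reading alone. A specification says which atoms may succeed and which may fail. A program is *correct* if the 3-valued consequences of its completion (Kunen 1987) respect the specification.

Drabent and Miłkowska (2005), cited below as DM, reduce correctness to two conditions (their Theorem 4.6). Informally, a clause applied to literals that may succeed must produce an atom that may succeed. Also, each atom that must not fail must be produced by some clause from literals that must not fail.

For definite programs the corresponding method is *complete*: any correct program can be proved correct, possibly after strengthening the specification. For normal programs DM give counterexamples. Their Proposition 4.11 recovers completeness under extra assumptions, for instance for Herbrand specifications when the alphabet is infinite and the Fitting operator of the program reaches a fixpoint in $\omega$ steps.

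We leave the two conditions as they are, and vary the preinterpretation over which they are checked. This removes all the extra assumptions (Theorem 3.2). It also raises the question of which preinterpretations a prover has to be prepared to use. We answer it by a necessary and sufficient condition (Theorem 4.2). When the alphabet is infinite, one explicit preinterpretation serves all programs and all specifications over countable domains (Corollary 4.4).

One might hope for more: a preinterpretation over which the method is complete without any change of domain, or proofs that always use a computable domain. Both hopes fail, and we describe exactly how (Theorems 5.1 and 5.2).

Section 3 presents the method with examples. Section 4 characterizes the preinterpretations it needs, and Section 5 deals with its limits. Related work is discussed in Section 6.

## 2 Preliminaries

We fix a countable alphabet $F$ of function symbols, containing a constant $0$. It is *monadic* if all its symbols have arity at most 1. There is a countably infinite supply of predicate symbols of each arity. Programs are finite normal programs, queries are conjunctions of literals, and $=$ occurs in neither.

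By an **algebra** we mean a preinterpretation satisfying the Clark equality theory CET, with $=$ read as identity. The Herbrand algebra is denoted by $H$. It embeds uniquely into every algebra, so we identify ground terms with their values. A $K$-atom has the form $p(\vec u)$, with $\vec u$ from the algebra $K$; similarly for $K$-literals. A $K$-*instance* of a clause or query is obtained by evaluating its terms under a valuation in $K$. For model theory we refer to (Chang and Keisler 1990).

### 2.1 Specifications and correctness

A **specification** over $K$ is a pair $(S,C)$ of sets of $K$-atoms. It

- **allows** the literals $A$ with $A\in S$, and $\neg A$ with $A\notin C$ (they may succeed);
- **protects** the literals $A$ with $A\in C$, and $\neg A$ with $A\notin S$ (they must not fail).

So a literal is protected iff its complement is not allowed. A conjunction is allowed (protected) if all its literals are. We say that $(S_1,C_1)$ is *stronger* than $(S_2,C_2)$, written $(S_1,C_1)\preceq(S_2,C_2)$, if $S_1\subseteq S_2$ and $C_2\subseteq C_1$. A stronger specification allows less and protects more.

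In these terms, Definition 4.5 of DM reads as follows. A program $P$ is **correct** w.r.t. a specification over $K$ if, for each query $Q$,

(i) if $comp(P)\models_3 Q$ then every $K$-instance of $Q$ is allowed;

(ii) if $comp(P)\models_3\neg Q$ then no $K$-instance of $Q$ is protected.

We call $(S,C)$ **inductive** for $P$ if it satisfies the conditions of Theorem 4.6 of DM:

(a) each $K$-instance of a clause of $P$ with an allowed body has its head in $S$;

(b) each atom of $C$ is the head of a $K$-instance of a clause of $P$ with a protected body.

Let $S$ interpret the predicate symbols $p$, and let $C$ interpret their copies $p'$. Write $E'$ (respectively $E''$) for $E$ with the symbols of its negative (positive) literals primed. Then $Q''$ says that $Q$ is protected, and the inductive specifications are exactly the models of the first-order theory
$$pc(P)=P'\cup\text{ONLY-IF}(P'')\cup CET .$$
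Here ONLY-IF denotes the "only if" halves of the completed definitions.

*Fact 2.1* (DM, Lemma 4.4 and Theorem 4.6; based on Stärk 1996)

1. $comp(P)\models_3\neg Q$ iff no inductive specification, over any algebra, protects an instance of $Q$.
2. $P$ is correct w.r.t. each of its inductive specifications.

### 2.2 Algebras

Throughout, $G$ is a finite subset of $F$ containing $0$. A $G$-*formula* is a first-order formula built from $=$ and the symbols of $G$.

An element is $G$-*free* if it is not a value of any symbol of $G$, constants included. The $G$-**rank** of an algebra is the number of its $G$-free elements, taken in $\mathbb N\cup\{\infty\}$. If $F$ is infinite then every $G$-rank is $\infty$. If $F$ is finite, "free" and "rank" refer to $G=F$. The algebra $H_k$ of terms built from $F$ and $k$ additional generators then has rank $k$.

If $u=f(u_1,\dots,u_n)$, we put $u.(f,i)=u_i$. Otherwise $u.(f,i)$ is undefined. A *path* $\pi$ is a finite, possibly empty, sequence of such pairs with $f\in G$, and $u.\pi$ is defined step by step. A $G$-**test** is a statement
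$$x.\pi=y.\rho\qquad\text{or}\qquad x.\pi=c,$$
where $x,y$ are variables (possibly the same) and $c\in G$ is a constant. A test is false if one of its sides is undefined. Tests are expressible by $G$-formulae, and "$x.\pi$ is defined and $G$-free" is a Boolean combination of tests.

Let $CET_{G,k}$ consist of the axioms of CET for $G$ and of axioms stating that the $G$-rank is $k$.

*Fact 2.2* (Mal'cev 1971; in the language of selectors, Hodges 1993, Section 2.7)
For each $k\le\infty$ the theory $CET_{G,k}$ is complete. Modulo this theory, each $G$-formula is equivalent to a Boolean combination of $G$-tests on its free variables.

See also (Carolillo et al. 2026, Section 2.3). As $CET_{G,k}$ is recursively axiomatized, such a combination can be computed by searching for a proof. For infinite $F$, the fact implies that all algebras are elementarily equivalent.

An algebra $K$ is $(G,m)$-**saturated** if the following holds for each recursively enumerable (r.e.) set $\Gamma(\vec x,\vec y)$ of $G$-formulae, where $|\vec x|=|\vec y|=m$, and for each $\vec u\in K^m$:

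> if every finite subset of $\Gamma(\vec u,\vec y)$ is satisfiable in $K$, then so is $\Gamma(\vec u,\vec y)$.

The property becomes stronger as $G$ and $m$ grow. It holds for all $m$ iff the reduct of $K$ to $G$ is *recursively saturated*. If $G$ has a symbol of arity at least 2 then $m=1$ is enough, as tuples can be coded by single elements. An $\omega$-saturated algebra is $(G,m)$-saturated for all $G$ and $m$, and every algebra has an $\omega$-saturated elementary extension.

Finally, let $U$ be the set of infinite sequences of ground terms, two sequences being identified when they differ at finitely many places only. Function symbols act coordinatewise. Injectivity holds in $U$ because it holds in $H$, and the disequations of CET hold at every coordinate. So $U$ is an algebra.

## 3 Correctness of Normal Programs

We first state the method, and then apply it to the two programs by which DM showed incompleteness.

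### 3.1 Proof method

*Definition 3.1*
Let $spec$ be a specification over $J$. A **certificate** for $P$ and $spec$ is a triple $(K,h,spec^*)$ such that

- $h\colon J\to K$ is a homomorphism of algebras,
- $spec^*$ is a specification over $K$, inductive for $P$, and
- $spec^*$ protects $h(L)$ whenever $spec$ protects a literal $L$.

The method of DM is the case where $K=J$ and $h$ is the identity. For $J=H$ there is only one choice of $h$, and the last condition says that $spec^*$ is stronger than $spec$ on ground atoms.

*Theorem 3.2* (*Correctness, necessary and sufficient condition*)
A program $P$ is correct w.r.t. a specification $spec$ iff there exists a certificate for $P$ and $spec$.

*Proof*
Let $spec=(S,C)$ be over $J$, and let $(K,h,spec^*)$ be a certificate. By Fact 2.1, $P$ is correct w.r.t. $spec^*$. The map $h$ sends $J$-instances of a query to its $K$-instances. As $h$ preserves protection, (ii) carries over from $spec^*$ to $spec$. Taking complements, we see that $spec$ allows $L$ whenever $spec^*$ allows $h(L)$. So (i) carries over too.

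Conversely, assume (ii). Take a new constant $c_u$ for each $u\in J$, and add to $pc(P)$ the sentences

- $f(c_{u_1},\dots,c_{u_n})=c_u$, whenever $f(u_1,\dots,u_n)=u$ in $J$;
- $p'(c_{u_1},\dots,c_{u_n})$, whenever $p(\vec u)\in C$;
- $\neg p(c_{u_1},\dots,c_{u_n})$, whenever $p(\vec u)\notin S$.

A model of this theory is a certificate, with $h(u)$ being the value of $c_u$. By compactness it is enough to satisfy $pc(P)$ together with finitely many of the added sentences.

Replace each $c_u$ in these sentences by a variable $x_u$. We obtain a finite set $E$ of equations and a formula $Q''$, for some query $Q$. If $Q$ is empty, use the inductive specification (all $J$-atoms, $\emptyset$).

Otherwise consider the valuation $\sigma(x_u)=u$. It solves $E$ in an algebra. Hence $E$ has an idempotent most general unifier $\theta$, and $CET\models E\to x=x\theta$ for each variable $x$ (Clark 1978). So under $\sigma$ the queries $Q\theta$ and $Q$ have the same $J$-instance, which $spec$ protects. By (ii), $comp(P)\not\models_3\neg Q\theta$. By Fact 2.1, some model of $pc(P)$ satisfies $(Q\theta)''$ under some valuation $\tau$. Interpreting each $c_u$ as $\tau(x_u\theta)$ satisfies the chosen sentences. □

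The second part used only (ii). Thus **condition (ii) alone implies correctness**.

### 3.2 Example correctness proofs

*Example 3.3*
Example 4.9 of DM is the program
$$p(f(X))\leftarrow p(X)\qquad\qquad q\leftarrow p(X)$$
with the Herbrand specification $(\emptyset,\{q\})$. No stronger specification over $H$ is inductive, as (b) would require an infinite term.

Let $N\subseteq U$ consist of those $(t_n)_n$ such that, for each $k$, all but finitely many $t_n$ are of the form $f^k(t)$. Then $(f^n(0))_n\in N$, and each $u\in N$ equals $f(v)$ for some $v\in N$. So
$$(\emptyset,\ \{q\}\cup\{p(u)\mid u\in N\})$$
satisfies (b). Condition (a) holds because no body is allowed. This is a certificate over $U$.

*Example 3.4*
Let $F=\{0\}$, and consider
$$p(0)\leftarrow\qquad\qquad q\leftarrow\neg p(X)$$
with $S=C=\{p(0),q\}$. Over $H$, condition (b) for $q$ contradicts (a) for $p(0)$, also after any strengthening. Over $H_1$ the same pair $(S,C)$ is inductive, since $\neg p(z)$ is protected for the generator $z$. Hence the program is correct.

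Example 4.10 of DM uses this program with $q\notin S$. That specification has to be adjusted as above, because $comp(P)\models_3\neg(q\wedge\neg q)$.

## 4 On Completeness of the Proof Method

Theorem 3.2 puts no restriction on the algebra of a certificate. The examples show two things that may be missing from an algebra: infinite elements, and the right number of free ones. We now find all that is needed. The result is stated in Section 4.1 and proved in Sections 4.2 and 4.3.

### 4.1 Adequate classes of algebras

*Definition 4.1*
A class $\mathcal K$ of algebras is **adequate** for $J$ if, whenever a program is correct w.r.t. a specification over $J$, there is a certificate $(K,h,spec^*)$ for them with $K\in\mathcal K$.

*Theorem 4.2* (*Completeness of the method*)
A class $\mathcal K$ is adequate for $J$ iff for each homomorphism of algebras $h\colon J\to K_0$, each $G$ and each $m\geq1$, there exist $K\in\mathcal K$ and a homomorphism $g\colon J\to K$ such that

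(A) $K$ is $(G,m)$-saturated;

(B) for all $u,v\in J$, the pairs $(g(u),g(v))$ and $(h(u),h(v))$ satisfy the same $G$-tests;

(C) if $F$ is finite, then either $K$ and $K_0$ have the same rank, or $F$ is monadic and both ranks are at least $m$.

For Herbrand specifications the condition becomes simpler.

*Corollary 4.3* (*Herbrand specifications*)

1. Let $F$ be infinite. Then $\mathcal K$ is adequate for $H$ iff it has a $(G,m)$-saturated member for each $G$ and $m$. In particular, $\{K\}$ is adequate iff the reduct of $K$ to each $G$ is recursively saturated.
2. Let $F$ be finite and not monadic. Then $\mathcal K$ is adequate for $H$ iff it contains a recursively saturated algebra of each rank $0,1,\dots,\infty$.
3. Let $F$ be finite and monadic. Then $\mathcal K$ is adequate for $H$ iff it contains an $(F,m)$-saturated algebra of rank $k$ for all finite $k$ and $m$.

Thus no finite class is adequate for $H$ when $F$ is finite.

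*Proof*
A test on ground terms has the same value in all algebras, so (B) holds automatically. This gives 1. For finite $F$, every rank occurs among the algebras $K_0=H_k$, and 2 follows. In the monadic case, taking $m>k$ in (C) forces rank $k$. An algebra $K_0$ of rank $\infty$ is served by one of rank $m$. □

*Corollary 4.4* (*One algebra for all programs*)
Let $F$ be infinite and $J$ countable. A program is correct w.r.t. a specification over $J$ iff there is a certificate for them over $U$.

*Proof*
In a countable language, any reduced power modulo the cofinite subsets of $\mathbb N$ is $\aleph_1$-saturated (Jónsson and Olin 1968). So $U$ satisfies (A). Given $h\colon J\to K_0$, take a countable elementary substructure of $K_0$ containing $h(J)$. It is elementarily equivalent to $U$ by Fact 2.2. Hence it embeds elementarily into $U$, by $\aleph_1$-saturation. Composing $h$ with this embedding gives a $g$ satisfying (B). □

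### 4.2 Sufficiency of the conditions

Fix $P$. Let $G$ contain its function symbols, with $G=F$ if $F$ is finite. Let $m\ge1$ bound the arities of its predicate symbols and the number of variables in each clause.

For a specification $spec$ over $K$, let $\Phi(spec)=(S_1,C_1)$. Here $S_1$ is the set of heads of the $K$-instances of clauses with an allowed body, and $C_1$ is the set of heads of those with a protected body. This is the operator of Fitting (1985) in 2-valued notation. It is monotonic w.r.t. $\preceq$, and $spec$ is inductive iff $\Phi(spec)\preceq spec$.

*Stage* $0$ is the strongest specification, $(\emptyset,$ all $K$-atoms$)$. *Stage* $n+1$ is $\Phi$ applied to stage $n$. The stages form a $\preceq$-increasing chain $(S_n,C_n)$, and we put
$$\Omega(K)=\Big(\bigcup_nS_n,\ \bigcap_nC_n\Big).$$
So $\Omega(K)$ allows the literals allowed by some stage, and protects those protected by all stages. By induction on $n$, it is stronger than every inductive specification over $K$.

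Unfolding the definition gives, for each $p$ and $n$, two $G$-formulae which say that stage $n$ protects $p(\vec x)$, respectively $\neg p(\vec x)$. These *stage formulae* do not depend on $K$, and are computable from $p$ and $n$.

The next lemma is essentially known (see Section 6).

*Lemma 4.5*
If $K$ is $(G,m)$-saturated then $\Omega(K)$ is inductive.

*Proof*
A body allowed by $\Omega(K)$ is allowed by some stage. This gives (a).

For (b), let $p(\vec u)\in\bigcap_nC_n$. For each $n$ this atom is the head of a clause instance whose body is protected by stage $n$. As $P$ is finite, one clause $p(\vec t\,)\leftarrow\vec B$ serves for infinitely many $n$, and hence for all $n$. Let $\vec y$ be its variables. The equations $\vec u=\vec t$, together with the formulae "stage $n$ protects $\vec B$" for all $n$, form a finitely satisfiable r.e. set in the variables $\vec y$. A solution of the whole set gives an instance with head $p(\vec u)$ whose body is protected by $\Omega(K)$. □

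*Lemma 4.6*
Let $F$ be finite and monadic. Each stage formula is equivalent to one and the same Boolean combination of tests in all algebras of rank at least $m$.

*Proof*
Let $m\le k<\infty$, and view $H_k$ as a subalgebra of $H_\infty$. The stages over $H_\infty$ are invariant under permutations of the generators.

Each element of $H_\infty$ contains at most one generator. So an $H_\infty$-instance of a clause contains at most $m$ generators. If its head is an $H_k$-atom, then some permutation fixing the generators of the head turns it into an $H_k$-instance. By induction on $n$, it follows that stage $n$ over $H_k$ is the restriction of stage $n$ over $H_\infty$.

Let a stage formula $\varphi$ be equivalent in $H_\infty$ to a Boolean combination $\beta$ of tests (Fact 2.2). Tests on elements of $H_k$ have the same values in both algebras. So $\varphi\leftrightarrow\beta$ holds in $H_k$. By completeness of $CET_{F,k}$ and $CET_{F,\infty}$, it holds in all algebras of rank at least $m$. □

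*Proof of Theorem 4.2, the "if" part*
Let $P$ be correct w.r.t. $spec$. Theorem 3.2 gives a certificate $(K_0,h,spec^*)$. Choose $K$ and $g$ for this $h$ and for $G,m$ as above.

Each stage formula is equivalent to the same Boolean combination of $G$-tests in $K$ and in $K_0$. This follows from Fact 2.2 if the $G$-ranks are equal, and from (C) and Lemma 4.6 otherwise. Hence, by (B), $\Omega(K)$ protects $g(L)$ iff $\Omega(K_0)$ protects $h(L)$.

If $spec$ protects $L$ then $spec^*$ protects $h(L)$, and so does the stronger specification $\Omega(K_0)$. Thus $\Omega(K)$ protects $g(L)$. By (A) and Lemma 4.5, $(K,g,\Omega(K))$ is a certificate. □

### 4.3 Necessity of the conditions

We construct a correct program whose every certificate satisfies (A), (B) and (C). The program simulates machines that inspect the algebra.

A **machine** has finitely many registers $\vec Z$, holding elements of an algebra, and finitely many labelled instructions. One label is the start label. For each label $l$ we take a predicate symbol $r_l$, and write configurations as atoms $r_l(\vec w)$. There are four kinds of instructions, listed here with the clauses representing them.

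1. *Assign to register $Z$ the value of a term $t$ over the registers, and go to $l_1$.*
$$r_l(\vec Z)\leftarrow r_{l_1}(\vec Z)\{Z/t\}$$

2. *If $Z.(f,i)$ is defined, assign it to $Z$ and go to $l_1$; otherwise go to $l_2$.* With new variables $\vec V$:
$$r_l(\vec Z)\{Z/f(\vec V)\}\leftarrow r_{l_1}(\vec Z)\{Z/V_i\}\qquad\quad r_l(\vec Z)\leftarrow\neg is_f(Z),\ r_{l_2}(\vec Z)$$

3. *If $Z_i=Z_j$, go to $l_1$; otherwise go to $l_2$.*
$$r_l(\vec Z)\leftarrow eq(Z_i,Z_j),\ r_{l_1}(\vec Z)\qquad\quad r_l(\vec Z)\leftarrow\neg eq(Z_i,Z_j),\ r_{l_2}(\vec Z)$$

4. *Reject.* There is no clause.

The *auxiliary* predicates are defined by the facts $is_f(f(\vec V))\leftarrow$ and $eq(V,V)\leftarrow$. An auxiliary atom is *true* if it is an instance of one of these facts.

A configuration is **safe** if the run from it never rejects. Whenever we describe a procedure that finishes without rejecting, the machine enters an infinite loop.

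The registers are divided into *universal inputs* $\vec X$, *existential inputs* $\vec Y$, and the remaining ones, which start at $0$. An algebra **passes** the machine if
$$\text{for each }\vec u\text{ there is }\vec v\text{ such that }r_{start}(\vec u,\vec v,\vec 0)\text{ is safe.}$$

For a finite set $\mathcal M$ of machines with disjoint labels, let $P_{\mathcal M}$ consist of the clauses above and, for each $M\in\mathcal M$, of
$$ok_M(\vec X)\leftarrow r_{start}(\vec X,\vec Y,\vec 0)\qquad\qquad bad\leftarrow\neg ok_M(\vec X).$$

*Lemma 4.7*

1. If $(S,C)$ over $K$ is inductive for $P_{\mathcal M}$, then all configurations in $C$ are safe. If moreover $bad\notin S$, then $K$ passes all machines of $\mathcal M$.
2. If $K$ passes all machines of $\mathcal M$, then some $(S,C)$ over $K$ is inductive for $P_{\mathcal M}$, has $bad\notin S$, and has all safe configurations in $C$.

*Proof*
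1. By (a), the true auxiliary atoms are in $S$. By (b), only true ones are in $C$. So every protected auxiliary literal is true. Hence, by (b), a configuration in $C$ is not a rejecting one and its successor is in $C$. Thus it is safe.

   If $bad\notin S$ then, by (a), each $ok_M(\vec u)$ is in $C$. By (b), some $r_{start}(\vec u,\vec v,\vec 0)$ is in $C$, and so is safe.

2. Let $S$ consist of the true auxiliary atoms. Let $C$ consist of these, all the $ok_M$-atoms, and all safe configurations. Only the auxiliary facts have instances with an allowed body, so (a) holds. Every true auxiliary literal is protected, and the successor of a safe configuration is safe. This gives (b) for configurations. For the $ok_M$-atoms, (b) is the assumption, and for auxiliary atoms it is immediate. □

A machine can evaluate any fixed $G$-test on its inputs. It copies them, descends along the two paths, and compares the results.

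Suppose that $G$ contains a non-constant symbol $f$, and write $s(x)$ for $f(x,\dots,x)$. Registers holding numerals $s^n(0)$ then act as counters. So a machine can simulate any algorithm (Minsky 1967), including one that computes descriptions of $G$-tests and asks for their values on the inputs.

*Proof of Theorem 4.2, the "only if" part*
Let $\mathcal K$ be adequate for $J$, and let $h\colon J\to K_0$, $G$ and $m$ be given. Enlarging $G$, we may assume that $G=F$ if $F$ is finite, and that $G$ contains a non-constant symbol if $F$ does.

*Preparation.* Suppose first that $F$ is finite and monadic and that $K_0$ has rank $\infty$. Call a free element of $K_0$ *visible* if it is of the form $h(u).\pi$.

If infinitely many elements are visible, then (B) implies that $K$ has rank $\infty$. Otherwise, choose a finite set $D$ of at least $m$ free elements which contains all the visible ones. Let
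$$K_1=\{\,w\in K_0\mid \text{no } w.\pi \text{ is a free element outside } D\,\}.$$
This set contains $h(J)$, and is closed under the function symbols and under descending along paths. So it is an algebra of rank $|D|$, in which tests have the same values as in $K_0$. Conditions (B) and (C) for $K_1$ imply those for $K_0$, so we replace $K_0$ by $K_1$.

In all cases we now replace $K_0$ by an $\omega$-saturated elementary extension. This changes neither tests nor ranks. Let $k$ be the $G$-rank of $K_0$. We choose a finite set $\mathcal M$ of machines, each passed by $K_0$.

*Machines for the rank.* These are needed only for finite $F$.

If $k$ is finite we take two machines. The first has $k$ existential inputs, and rejects unless they are distinct free elements. The second has $k+1$ universal inputs, and rejects if they are distinct free elements. An algebra passes both iff it has rank $k$.

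If $k=\infty$ and some $f\in F$ has arity at least 2, we take a machine with one existential input $y$. It checks that the elements $y.(f,2)^n(f,1)$, for $n=0,1,\dots$, are defined, free and pairwise distinct, and rejects at the first violation. Only algebras of rank $\infty$ pass it. Finitely many of these requirements are met in $K_0$ by a nested term over distinct free elements. So $K_0$, being $\omega$-saturated, passes.

In the remaining case, $k=\infty$ with $F$ monadic, the preparation ensures that (B) implies rank $\infty$. No machine is needed.

*A machine for the tests.* Let $\tau(y_1,y_2)$ range over the $G$-tests and their negations. We take a machine that has, for each $\tau$, a configuration $e_\tau(y_1,y_2)$, with the other registers holding ground terms, such that in every algebra
$$e_\tau(u,v)\text{ is safe}\quad\text{iff}\quad\tau(u,v)\text{ is true.}$$
If $G$ has a non-constant symbol, $\tau$ is coded by a numeral in a register. Otherwise there are finitely many $\tau$, and each gets its own label. The start label just loops, so every algebra passes this machine.

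*A machine for saturation.* If $G$ consists of constants, there are finitely many tests on $\vec x,\vec y$. Then (A) holds in every algebra by Fact 2.2, and no machine is needed.

Otherwise let $f\in G$ be non-constant. The machine has universal inputs $d,\vec u$ and existential inputs $\vec v$, where $|\vec u|=|\vec v|=m$. It works as follows.

1. It counts how many times one can descend from $d$ along $(f,1)$. If this never stops, the run is safe. Otherwise let $n$ be the result.
2. It enumerates the $n$-th r.e. set of $G$-formulae in $\vec x,\vec y$, as $\varphi_0,\varphi_1,\dots$. Write $\psi_j=\varphi_0\wedge\dots\wedge\varphi_j$.
3. For each $j$ it converts $\psi_j$ and $\exists\vec y\,\psi_j$ into Boolean combinations of tests, equivalent to them modulo $CET_{G,k}$. It evaluates these on $\vec u,\vec v$, and rejects if the first is false and the second true.

In an algebra of $G$-rank $k$ the evaluations are correct. So the run is safe iff $\vec v$ satisfies every $\psi_j(\vec u,\vec y)$ that is satisfiable. Each $n$ arises, from $d=s^n(0)$. Hence an algebra of $G$-rank $k$ that passes the machine is $(G,m)$-saturated.

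The algebra $K_0$ passes. If all $\psi_j(\vec u,\vec y)$ are satisfiable, $\omega$-saturation provides $\vec v$. Otherwise take a solution of the last satisfiable one, or any $\vec v$ if there is none.

*The specification.* Let $spec=(S,C)$ over $J$, where $S$ consists of all $J$-atoms except $bad$, and
$$C=\{\,e_\tau(u,v)\mid u,v\in J,\ \ \tau(h(u),h(v))\text{ is true in }K_0\,\}.$$
By Lemma 4.7(2) there is a certificate for $P_{\mathcal M}$ and $spec$ over $K_0$, with homomorphism $h$. So $P_{\mathcal M}$ is correct w.r.t. $spec$.

By adequacy there is a certificate $(K,g,spec^*)$ with $K\in\mathcal K$. Apply Lemma 4.7(1) to it. The configurations $e_\tau(g(u),g(v))$, for $e_\tau(u,v)\in C$, are safe. As $\tau$ ranges over tests and their negations, this is (B). Moreover $K$ passes all machines of $\mathcal M$. Therefore $K$ has $G$-rank $k$, which gives (C). The machine for saturation then gives (A). □

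## 5 Limits of the Method

### 5.1 Keeping the preinterpretation fixed

Say that the method is *complete over* $J$ if, whenever a program is correct w.r.t. a specification over $J$, some stronger specification over $J$ is inductive for it. This is the notion of completeness used by DM, required for all programs. Corollary 4.4 may suggest that a sufficiently rich $J$ has this property. However, a rich algebra contains distinct elements that no query can prove distinct.

*Theorem 5.1*
The method is complete over $J$ iff $F$ consists of infinitely many constants and $J=H$.

*Proof*
Assume first that $F$ has a non-constant symbol $f$, and let $s(x)=f(x,\dots,x)$. Let $P$ be
$$\begin{array}{ll}
eq(X,X)\leftarrow & meet(X,X)\leftarrow\\
\mathit{inf}(s(X))\leftarrow \mathit{inf}(X) & meet(X,Y)\leftarrow meet(s(X),Y)\\
q\leftarrow \mathit{inf}(X),\mathit{inf}(Y),\neg meet(X,Y)\qquad & meet(X,Y)\leftarrow meet(X,s(Y))
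\end{array}$$
Call $u,v$ *parallel* if $s^i(u)\ne s^j(v)$ for all $i,j$, and there are infinite sequences with $u_0=u$, $v_0=v$, $u_i=s(u_{i+1})$ and $v_i=s(v_{i+1})$.

An algebra has an inductive specification protecting $q$ iff it has a parallel pair. Indeed, let $(S,C)$ be inductive and $q\in C$. By (b) there are $u,v$ with $\mathit{inf}(u),\mathit{inf}(v)\in C$ and $meet(u,v)\notin S$. Then (b) yields the sequences and (a) the disequations. Conversely, given a parallel pair, let $C$ consist of $q$ and all $\mathit{inf}(u_i),\mathit{inf}(v_i)$. Let $S$ contain all atoms except those $meet(w,w')$ for which $s^i(w)\neq s^j(w')$ for all $i,j$. This pair is inductive.

In $U$ the elements $(s^n(0))_n$ and $(s^{2n}(0))_n$ are parallel. So $comp(P)\not\models_3\neg q$, by Fact 2.1.

*Case 1: $J$ has no parallel pair.* Take the specification (all $J$-atoms, $\{q\}$). It protects only $q$, so (ii) holds and $P$ is correct. No stronger specification over $J$ is inductive.

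*Case 2: $J$ has a parallel pair $u,v$.* Take (all $J$-atoms, $\{eq(u,v)\}$). As $u\neq v$, no stronger specification satisfies (b). It remains to verify (ii).

Let $Q$ have a protected instance under a valuation $\sigma$. Then $Q$ consists of atoms $eq(t,t')$ with $\sigma(t)=u$ and $\sigma(t')=v$. Every subterm of these terms has a value $u_j$ or $v_j$. All the elements $u_j,v_j$ are distinct, by the occur check axioms and because $u,v$ are parallel.

Let $N$ bound the indices $j$ that occur. Replace each variable with value $u_j$ or $v_j$ by $s^{N-j}(0)$. By induction, each subterm with such a value becomes $s^{N-j}(0)$. So every atom of $Q$ becomes $eq(s^N(0),s^N(0))$, an instance of a fact of $P$. Hence $comp(P)\not\models_3\neg Q$.

Now assume that $F$ consists of constants. If $J\ne H$, take an element $u$ that is not a constant, the program $\{eq(X,X)\leftarrow\}$, and the specification (all $J$-atoms, $\{eq(u,0)\}$). A query with a protected instance becomes a conjunction of atoms $eq(0,0)$ when its variables are replaced by $0$. So the program is correct, but (b) fails for every stronger specification.

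Finally, completeness over $H$ means that $\{H\}$ is adequate for $H$. By Corollary 4.3 this fails for finite $F$. It holds for infinitely many constants, since then every algebra is $(G,m)$-saturated for all $G$ and $m$. □

### 5.2 Computability of certificates

In this section the alphabets are computable. A Turing degree $\mathbf d$ *computes* an algebra (a certificate) if it computes the atomic diagram of a copy whose carrier is a subset of $\mathbb N$.

A **PA degree** is one that computes a complete consistent extension of Peano arithmetic. We use the following standard facts (Scott 1962; Jockusch and Soare 1972).

- There is an infinite computable binary tree $T$ all of whose infinite paths have PA degree.
- A PA degree computes an infinite path through each infinite computable binary tree. Hence, by the Henkin construction, it computes a model of each consistent computable theory.
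- The degree $\mathbf 0$ is not a PA degree, but some low degree is.

*Theorem 5.2*
Let $F$ contain a symbol of arity at least 2, or two unary symbols. For a Turing degree $\mathbf d$ the following are equivalent.

1. $\mathbf d$ is a PA degree.
2. Whenever a program is correct w.r.t. a decidable Herbrand specification, $\mathbf d$ computes a certificate for them.
3. Whenever a program is correct w.r.t. a decidable Herbrand specification, $\mathbf d$ computes the algebra of a certificate for them.

*Proof*
Assume 1. Add to $pc(P)$ the sentences $L''$ for all protected ground literals $L$. This theory is computable, and it is consistent by Theorem 3.2. So $\mathbf d$ computes a model of it, which is a certificate. This proves 2, and 2 implies 3.

Assume 3. We read a sequence of bits from an element $y=y_0$.

- If $f\in F$ has arity at least 2, let $y_{n+1}=y_n.(f,2)$. Bit $n$ is 0 if $y_n.(f,1)=0$, and 1 otherwise.
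- Otherwise take distinct unary symbols $f_0,f_1$. Bit $n$ is $i$ when $y_n=f_i(y_{n+1})$.

Let $M$ be a machine with one existential input $y$. It rejects as soon as some $y_{n+1}$ is undefined, or the bits read so far leave $T$.

Fix an infinite path of $T$. Each of its finite prefixes can be read from some ground term. So every $\omega$-saturated algebra passes $M$. By Lemma 4.7(2) and Theorem 3.2, $P_{\{M\}}$ is correct w.r.t. the decidable specification (all ground atoms except $bad$, $\emptyset$).

By 3 and Lemma 4.7(1), $\mathbf d$ computes an algebra that passes $M$. Fix a witness $y$ in it. All the $y_n$ are defined, so they and the bits can be found by searching the diagram. Thus $\mathbf d$ computes an infinite path of $T$, and is a PA degree. □

So for decidable specifications a certificate can always be chosen low, and hence definable in arithmetic. On the other hand, there is a single correct program with a decidable specification that has no certificate over any computable algebra.

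## 6 Related work

The closest work is DM. Conditions (a) and (b), their soundness, and the programs of Section 3.2 come from there. Drabent (2025) restates the conditions in terms of covered atoms, observes that they imply correctness under the Fitting semantics, and refers to (Drabent 2022) for a stronger sufficient condition for the Kunen semantics. Ferrand and Deransart (1993) and Malfon (1994) add well-founded orderings to conditions of this kind, in order to deal with the well-founded semantics or with completeness of programs. Our approach adds nothing to the conditions.

Theorem 3.2 is a compactness argument on top of the 2-valued reading of the completion due to Stärk (1996). The idea that rich domains make the operator of a program close at $\omega$, which is our Lemma 4.5, is not new. It underlies the ultrapower argument of Kunen (1987), the domain of Blair and Brown (1990) for definite programs, and the use of recursively saturated algebras by Doets (1993). The dependence of the completion semantics on the alphabet was studied by Shepherdson (1991).

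In general model theory, the connection between recursive saturation and closure of inductive definitions at $\omega$ is classical (Barwise 1975; Barwise and Schlipf 1976). The necessity part of Theorem 4.2 is in this spirit. Adequacy, however, concerns only the literals that a specification protects, and does not ask the operator to close anywhere. The alphabet also need not provide pairing. Theorem 5.2 is a relative of Tennenbaum's theorem and of the results of Macintyre and Marker (1984) on degrees of recursively saturated models. We know of no earlier characterization of the preinterpretations over which the method can establish correctness.

## 7 Conclusions

The two verification conditions of Drabent and Miłkowska capture correctness under the 3-valued completion semantics exactly. The incompleteness of their method is due entirely to keeping the preinterpretation fixed, and, with one degenerate exception, no fixed preinterpretation avoids it.

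We determined which changes of preinterpretation are needed, for every alphabet and every original preinterpretation. For Herbrand specifications over an infinite alphabet it is enough to reason about sequences of ground terms. Over a finite alphabet one must also be free to choose the number of elements that are not values of function symbols.

Correctness is also the first hypothesis of the theorem of DM on completeness of programs (their Theorem 4.21). It can now be established from (a) and (b) whenever it holds. The other hypotheses of that theorem, termination and an infinite alphabet, are not addressed here.
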